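# The Persistent Perfect Phylogeny Problem is Solvable in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

A *persistent perfect phylogeny*, also called a *Dollo-1 phylogeny*, is a rooted evolutionary tree in which each binary character is gained once and lost at most once. Whether the existence of such a tree for given data can be decided in polynomial time has been open since the problem was formulated in 2012.

We give an $O(nm^4)$ time algorithm for $n$ species and $m$ characters. It also solves the *constrained* problem, in which a character may be barred from being lost in specified species. The algorithm picks a seed, derives the clades that the seed forces, deletes the characters so determined, and repeats. This resembles the scheme that Jampani and Lubiw, following Golumbic, used for simultaneous comparability graphs.

We then show that a constrained persistent phylogeny with the fewest losses, or with the least total weight of losses, can also be found in polynomial time. In contrast, the problem becomes NP-complete if losses may be prescribed as well as barred.

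## 1 Introduction

We study the reconstruction of an evolutionary tree when a trait, once acquired, may disappear again, but only once.

Let $S$ be a set of $n$ *species* and let $\mathcal C$ be a family of $m$ *characters*. Each species either has or lacks each character. A *persistent phylogeny* is a rooted tree, with every species placed at some node, in which each character has one *gain edge* and at most one *loss edge*. The loss edge must lie below the gain edge. The species that have the character must be exactly those lying below the gain edge and not below the loss edge. An edge may serve several characters.

The *persistent phylogeny problem* [3] asks whether such a tree exists. In the *constrained* problem [4] we are also given pairs $(s,c)$, where $s$ lacks $c$, for which $s$ must not lie below the loss edge of $c$. In the *minimum loss* problem each character has a nonnegative weight, and we want a constrained persistent phylogeny in which the lost characters have least total weight.

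Our main results are polynomial time algorithms for all three problems. With unit weights, the last algorithm finds a most parsimonious tree among all persistent phylogenies. Finding a most parsimonious tree with no bound on the losses per character is NP-hard [7].

If losses are not allowed we have the classical perfect phylogeny problem, which is solvable in linear time [11]. That model is often too strict for real data. Persistent characters were considered by Przytycka, Davis, Song and Durand [16] in a study of protein domains, and models with few losses are used to reconstruct the history of tumours [8].

Bonizzoni, Braghin, Dondi and Trucco [3] formulated the decision problem and gave an algorithm exponential in the number of characters. The constrained problem was introduced in [4] and solved there in polynomial time when no two characters conflict. Gusfield [12] gave an integer program, and showed that data admitting a galled tree also admit a persistent phylogeny.

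A polynomial algorithm for the unconstrained problem was announced in the 2016 preprint [6]. However, the 2025 paper [5], which includes the same authors, treats the general problem as unresolved. It solves the case in which no character's set of species is contained in another's. This is the strongest established result we know of, and we know of no earlier polynomial algorithm for the constrained or minimum loss problem.

These problems are special cases of the generalized character compatibility problem of Benham, Kannan, Paterson and Warnow [2]. Give each character the states $0\to1\to2$, meaning not yet gained, present and lost. The constrained problem allows the entries $\{0\}$, $\{1\}$ and $\{0,2\}$. Maňuch, Patterson and Gupta [14] proved NP-completeness when the entries $\{2\}$ and $\{0,1,2\}$ are allowed too. We show that adding $\{2\}$ alone makes the problem NP-complete.

Our method has a parallel in graph completion problems. Golumbic [10] finds a transitive orientation by fixing a seed edge, orienting all the edges that it forces, deleting them, and starting again. Jampani and Lubiw [13] extended this scheme to simultaneous comparability graphs. There, part of the structure is unspecified, and the seeds have to be selected with care. Persistent phylogeny is also a completion problem: the unspecified part is whether a species lacking a character never gained it or has lost it. We identify a forcing rule for this problem and show that a similar scheme works, with no backtracking over deleted classes.

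We borrow two ingredients. Overlap components go back to Fulkerson and Gross [9]. Committing to a character at the top of a connected group of species is a step used in [15] and in the red-black graphs of [3].

Section 1.1 fixes notation and restates the problem in terms of sets. Section 2 solves the constrained problem, Section 3 minimizes losses, and Section 4 treats prescribed losses.

### 1.1 Notation and Preliminaries

Two sets *overlap* if they intersect and neither contains the other. A family of sets is *laminar* if no two of its members overlap.

We identify a character $c$ with the set of species that have it. Different characters may be equal as sets. Until Section 4 we assume that characters are nonempty, since an empty one can be discarded. Let $P(c)\supseteq c$ be the set of species $s$ for which $(s,c)$ is not a barred pair. In the unconstrained problem $P(c)=S$.

A *completion* of a family $\mathcal D\subseteq\mathcal C$ assigns to every $c\in\mathcal D$ a set $A_c$ with $c\subseteq A_c\subseteq P(c)$, so that the sets
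$$A_c \quad\text{and}\quad B_c=A_c\setminus c \qquad (c\in\mathcal D)$$
together form a laminar family. We call these sets the *clades* of the completion. A character $c$ is *lost* if $B_c\ne\emptyset$. The following reformulation is essentially the extended matrix of [3].

**Theorem 1.** *$\mathcal C$ has a constrained persistent phylogeny if and only if it has a completion. Each can be converted into the other in polynomial time without losing any additional character.*

*Proof.* Given a phylogeny, let $A_c$ be the set of species below the gain edge of $c$. Then $B_c$ is the set of species below its loss edge, or is empty if there is no such edge. Sets of species below edges of a rooted tree form a laminar family, and the constraints give $A_c\subseteq P(c)$.

Given a completion, take one node for each distinct nonempty clade and for $S$, and order these nodes by inclusion. Put a new root above $S$. Place each species at the smallest set containing it. Let $c$ be gained on the edge entering $A_c$ and, if $B_c\neq\emptyset$, lost on the edge entering $B_c$. Since $B_c\subsetneq A_c$, the second edge is below the first. □

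**Observation.** A completion of $\mathcal D$ restricts to a completion of any $\mathcal D'\subseteq\mathcal D$. If we then intersect every clade with $\bigcup\mathcal D'$, we again get a completion of $\mathcal D'$, and no additional character is lost.

## 2 Constrained Persistent Phylogenies

We first describe the method and state the theorem on which it rests.

The *overlap graph* of a family of characters joins two characters when they overlap. A nonempty family is *connected* if this graph is connected. The *components* of a family are the vertex sets of the connected components of this graph.

Let $\mathcal O$ be a connected family with union $M$, and let $\Sigma\subseteq\mathcal O$ be a nonempty set of *seeds*. The *forcing class* of $\mathcal O$ generated by $\Sigma$ is built as follows.

1. Put each $c\in\Sigma$ in the class, with $A_c=M$ and $B_c=M\setminus c$.
2. Suppose that a character $e\in\mathcal O$ outside the class overlaps a set $Z\in\{A_f,B_f\}$ for some $f$ in the class. Put $e$ in the class, with $A_e=Z\cup e$ and $B_e=Z\setminus e$. Repeat as long as possible, breaking ties by a fixed rule.

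The sets $A_c,B_c$ so obtained are the *clades* of the class. The class is *consistent* if they form a completion of it.

For example, let $\mathcal O$ consist of $a=\{1,2\}$, $b=\{2,3\}$, $c=\{3,4\}$ and $d=\{4,5\}$, with no constraints. The seed $b$ gives $B_b=\{1,4,5\}$. This set forces $A_a=\{1,2,4,5\}$ and $A_c=\{1,3,4,5\}$, which overlap, so $b$ is a bad seed. The seed $a$ gives $B_a=\{3,4,5\}$, then $B_b=\{4,5\}$, then $B_c=\{5\}$. The class $\{a,b,c\}$ is consistent, and $d$ is left for a later round.

A *partial decomposition* of $\mathcal C$ is a sequence $\mathcal R_1,\dots,\mathcal R_j$, with $j\ge0$, in which each $\mathcal R_i$ is a consistent forcing class of a component of $\mathcal C\setminus(\mathcal R_1\cup\dots\cup\mathcal R_{i-1})$. It is a *decomposition* if it uses up all of $\mathcal C$. The following theorem is the counterpart of the decomposition theorems in [10] and [13].

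**Theorem 2.** *The following are equivalent.*

1. *$\mathcal C$ has a completion.*
2. *Every connected subfamily of $\mathcal C$ has a single seed that generates a consistent class.*
3. *Every partial decomposition of $\mathcal C$ extends to a decomposition.*

*Moreover, the clades of any decomposition form a completion of $\mathcal C$.*

We begin by justifying the forcing rule.

**Lemma 1.** *Let $c=A\setminus B$ with $B\subseteq A$. If a set $Z$ overlaps $c$ but overlaps neither $A$ nor $B$, then $A=Z\cup c$ and $B=Z\setminus c$.*

*Proof.* The set $Z$ meets $A$. It does not contain $A$, because it does not contain $c$. Hence $Z\subseteq A$, and so $Z\cap B=Z\setminus c\neq\emptyset$. Since $Z$ meets $c$, it is not contained in $B$. Hence $B\subseteq Z$. It follows that $B=Z\setminus c$ and $A=c\cup B=Z\cup c$. □

The next lemma shows that good seeds exist.

**Lemma 2.** *Let $\mathcal O$ be connected with union $M$, and consider a completion of $\mathcal O$ whose clades are subsets of $M$. Then $\Sigma^*=\{c\in\mathcal O:A_c=M\}$ is nonempty. Every nonempty $\Sigma\subseteq\Sigma^*$ generates a consistent class, whose clades agree with those of the completion.*

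*Proof.* Choose $c$ so that $A_c$ is maximal under inclusion. Suppose that $A_d\subseteq A_c$ and that $e$ overlaps $d$. Then $A_e$ meets $A_c$, so these two sets are nested, and maximality gives $A_e\subseteq A_c$. As $\mathcal O$ is connected, $A_c$ contains every member of $\mathcal O$. Thus $A_c=M$.

The seeds in $\Sigma$ receive the same clades as in the completion. Assume that this holds for all characters added so far, and let $e$ be added because it overlaps $Z$. Then $Z$ is a clade of the completion, so Lemma 1 shows that $e$ also receives the same clades as in the completion. The class is therefore consistent. □

It remains to understand what happens when a class is deleted. Let $\mathcal O$ be connected with union $M$. Call two species of $M$ equivalent if they belong to the same members of $\mathcal O$, and call the equivalence classes the *cells* of $\mathcal O$. An *$\mathcal O$-set* is a union of cells.

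The set $M$ and the members of $\mathcal O$ are $\mathcal O$-sets, and $\mathcal O$-sets are closed under union and difference. Hence **every clade of a forcing class of $\mathcal O$ is an $\mathcal O$-set**. Also, if $\mathcal O'\subseteq\mathcal O$ is connected, then every $\mathcal O'$-set is an $\mathcal O$-set.

The next lemma is a standard property of overlap components.

**Lemma 3.** *Let $\mathcal O$ be connected. If a set $Z$ overlaps no member of $\mathcal O$, then it overlaps no $\mathcal O$-set.*

*Proof.* Let $M=\bigcup\mathcal O$. Suppose first that $Z$ contains a member $c$ of $\mathcal O$. Any member $d$ that overlaps $c$ meets $Z$ and does not contain $Z$, so $d\subseteq Z$. By connectivity $M\subseteq Z$.

Otherwise each member of $\mathcal O$ either contains $Z$ or is disjoint from it. Then $Z$ lies within one cell or is disjoint from $M$. In each of these cases $Z$ overlaps no union of cells. □

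**Corollary 1.** *If $\mathcal O$ and $\mathcal O'$ are different components of a family, then no $\mathcal O$-set overlaps an $\mathcal O'$-set.*

*Proof.* By Lemma 3 applied to $\mathcal O$, no member of $\mathcal O'$ overlaps an $\mathcal O$-set. Now apply Lemma 3 to $\mathcal O'$, taking any $\mathcal O$-set as $Z$. □

**Lemma 4.** *Let $\mathcal R$ be a forcing class of a component $\mathcal O$ of $\mathcal D$, and let $Z$ be a clade of $\mathcal R$. Then $Z$ overlaps no character of $\mathcal D\setminus\mathcal R$. Consequently, $Z$ overlaps no $\mathcal O'$-set for any connected $\mathcal O'\subseteq\mathcal D\setminus\mathcal R$.*

*Proof.* A character of $\mathcal O\setminus\mathcal R$ cannot overlap $Z$, since it would have been added to the class. A character of $\mathcal D\setminus\mathcal O$ overlaps no member of $\mathcal O$. By Lemma 3 it does not overlap the $\mathcal O$-set $Z$. The last assertion follows from Lemma 3 applied to $\mathcal O'$. □

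*Proof of Theorem 2.*

(1) ⇒ (2). Let $\mathcal O$ be a connected subfamily. By the Observation it has a completion whose clades lie in $\bigcup\mathcal O$. Lemma 2 supplies the seed.

(2) ⇒ (3). If a partial decomposition leaves some characters, take a component of the remaining family and append the consistent class given by (2). The class is nonempty, so repeating this step uses up $\mathcal C$.

(3) ⇒ (1). The empty sequence extends to a decomposition $\mathcal R_1,\dots,\mathcal R_j$, so it suffices to prove the last assertion of the theorem. Each class is consistent. Hence $c\subseteq A_c\subseteq P(c)$ for every $c$, and clades of the same class do not overlap.

Now let $i<k$. The class $\mathcal R_k$ is a forcing class of a connected family $\mathcal O'$, all of whose members remain after $\mathcal R_i$ is deleted. Its clades are $\mathcal O'$-sets, so by Lemma 4 none of them overlaps a clade of $\mathcal R_i$. Thus all the clades together form a laminar family. □

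Theorem 2 says that any consistent class may be accepted for good. This gives the following algorithm.

**Algorithm 1**

1. Let $\mathcal D=\mathcal C$.
2. **While** $\mathcal D$ is nonempty **Do**
3. $\quad$ Let $\mathcal O$ be a component of $\mathcal D$.
4. $\quad$ For each $c\in\mathcal O$, compute the forcing class of $\mathcal O$ generated by $\{c\}$.
5. $\quad$ **If** none of these classes is consistent, return NO.
6. $\quad$ Record the clades of one consistent class $\mathcal R$, and set $\mathcal D\leftarrow\mathcal D\setminus\mathcal R$.
7. **End**
8. Return the tree built from the recorded clades as in Theorem 1.

If the algorithm returns NO, then $\mathcal O$ violates condition (2) of Theorem 2, and so certifies that no phylogeny exists. Otherwise the algorithm has found a decomposition, and the returned tree is valid.

Testing two sets for overlap takes $O(n)$ time. A class has at most $2m$ clades. Each is compared once with every character and once with every other clade, so building and checking a class takes $O(nm^2)$ time. The components can be found within the same bound. There are at most $m$ iterations, and each tries at most $m$ seeds. We have proved the following.

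**Theorem 3.** *The constrained persistent phylogeny problem can be solved in $O(nm^4)$ time.*

## 3 Minimum Loss Phylogenies

The *cost* of a completion, or of a consistent class, is the total weight of its lost characters. Let $\operatorname{opt}(\mathcal D)$ be the least cost of a completion of $\mathcal D$, with $\operatorname{opt}(\mathcal D)=\infty$ if there is none. By Theorem 1, our task is to compute $\operatorname{opt}(\mathcal C)$.

Different seeds can lead to different costs, so we must now compare them. Branching over single seeds could produce exponentially many subfamilies. We avoid this by seeding together all the characters that are gained at the top of a component.

Let $\mathcal O$ be connected, with at least two members and union $M$. No member of $\mathcal O$ equals $M$, because each overlaps another. For $\sigma,\rho\in M$ and $1\le u<|M|$, define
$$\Sigma(\sigma,\rho,u)=\{c\in\mathcal O:\sigma\in c,\ |c|>u\}\ \cup\ \{c\in\mathcal O:\rho\in c,\ |c|>|M|-u\}.$$
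A forcing class $\mathcal R$ of $\mathcal O$ is *admissible* if

- it is generated by a nonempty seed set of this form,
- it is consistent, and
- every component of $\mathcal O\setminus\mathcal R$ has union different from $M$.

**Lemma 5.** *Let $\mathcal O$ be connected. If $|\mathcal O|=1$ then $\operatorname{opt}(\mathcal O)=0$. Otherwise*
$$\operatorname{opt}(\mathcal O)=\min_{\mathcal R}\Big(\operatorname{cost}(\mathcal R)+\sum_{\mathcal O'}\operatorname{opt}(\mathcal O')\Big),\tag{$*$}$$
*where $\mathcal R$ ranges over the admissible classes, $\mathcal O'$ ranges over the components of $\mathcal O\setminus\mathcal R$, and an empty minimum is $\infty$. If $\operatorname{opt}(\mathcal O)$ is finite, it is attained by a completion whose clades are $\mathcal O$-sets.*

*Proof.* We use induction on $|\mathcal O|$. If $\mathcal O=\{c\}$, take $A_c=c$. Now let $|\mathcal O|\geq2$ and $M=\bigcup\mathcal O$.

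Suppose that an admissible class $\mathcal R$ gives a finite value in $(*)$. For each component $\mathcal O'$ take an optimal completion made of $\mathcal O'$-sets. By Corollary 1 and Lemma 4, these completions and $\mathcal R$ combine into a completion of $\mathcal O$. Its clades are $\mathcal O$-sets, and its cost is the value given by $\mathcal R$.

For the reverse inequality, take an optimal completion of $\mathcal O$. By the Observation we may assume that its clades lie in $M$. By Lemma 2 some $c$ has $A_c=M$, and then $B_c$ is a nonempty clade different from $M$. Let $U$ be a maximal nonempty clade different from $M$, and let $U'=M\setminus U$. Every clade other than $M$ lies in $U$ or in $U'$, so neither $U$ nor $U'$ overlaps a clade. We may therefore reset $A_e=e$ for every character $e$ equal to $U$ or $U'$. The result is still an optimal completion.

Let $\Sigma^*=\{e:A_e=M\}$ in this completion. It is nonempty by Lemma 2.

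- If $e\notin\Sigma^*$, then $e\subseteq A_e$ lies in $U$ or in $U'$.
- If $e\in\Sigma^*$, then $M\setminus e=B_e$ lies in $U$ or in $U'$. Since $e$ is neither $U$ nor $U'$, it properly contains one of them.

Hence $\Sigma^*=\Sigma(\sigma,\rho,|U|)$ for any $\sigma\in U$ and $\rho\in U'$.

By Lemma 2, the class $\mathcal R$ generated by $\Sigma^*$ is consistent and agrees with the completion. Each character of $\mathcal O\setminus\mathcal R$ lies in $U$ or in $U'$, and therefore so does the union of each component. Thus $\mathcal R$ is admissible. Finally, the completion restricts to a completion of each component $\mathcal O'$, so its cost is at least the value of $\mathcal R$ in $(*)$. □

Call a family *reachable* if it is a component of $\mathcal C$, or a component of $\mathcal O\setminus\mathcal R$ for some reachable $\mathcal O$ and some admissible class $\mathcal R$ of $\mathcal O$. These are the families met when $(*)$ is evaluated recursively.

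**Lemma 6.** *There are at most $m(n+2)$ reachable families.*

*Proof.* At most $m$ reachable families have one member, and at most $m$ are components of $\mathcal C$. We show that every other reachable family can be recovered from one species and one character.

Let $\mathcal O_0,\mathcal R_0,\mathcal O_1,\dots,\mathcal R_{k-1},\mathcal O_k$ be a sequence leading to such a family $\mathcal O_k$. Thus $k\ge1$ and $|\mathcal O_k|\ge2$. The family $\mathcal O_0$ is a component of $\mathcal C$, each $\mathcal R_i$ is an admissible class of $\mathcal O_i$, and $\mathcal O_{i+1}$ is a component of $\mathcal O_i\setminus\mathcal R_i$. Write $M_i=\bigcup\mathcal O_i$ and $M=M_k$. By admissibility,
$$M_0\supsetneq M_1\supsetneq\dots\supsetneq M_k.$$
Call the characters of $\mathcal R_0\cup\dots\cup\mathcal R_{k-1}$ *resolved*, and let $\mathcal F$ be the family of their clades. By Lemma 4, $\mathcal F$ is laminar and no member of $\mathcal F$ overlaps $M$.

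**Claim 1.** *An unresolved character $e$ overlaps no member of $\mathcal F$. If also $e\notin\mathcal O_k$, then $e$ overlaps no member of $\mathcal O_k$.*

*Proof.* If $e\in\mathcal O_k$, the claim follows from Lemma 4. Otherwise let $j$ be the least index with $e\notin\mathcal O_j$. For $i<j$ we have $e\in\mathcal O_i\setminus\mathcal R_i$, so $e$ overlaps no clade of $\mathcal R_i$.

Also, $e$ lies in a component other than $\mathcal O_j$ of the family $\mathcal O_{j-1}\setminus\mathcal R_{j-1}$ (or of $\mathcal C$, if $j=0$). Hence $e$ overlaps no $\mathcal O_j$-set. The members of $\mathcal O_k$, and the clades of $\mathcal R_i$ for $i\ge j$, are all $\mathcal O_j$-sets. □

**Claim 2.** *If a character $f\in\mathcal C$ overlaps $M$, then $f$ is resolved, $A_f=M\cup f$ and $B_f=M\setminus f$.*

*Proof.* Members of $\mathcal O_k$ lie inside $M$. The other unresolved characters do not overlap $M$, by Claim 1 and Lemma 3. So $f$ is resolved, and Lemma 1 applies with $Z=M$. □

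Fix any $d\in\mathcal O_k$.

**Claim 3.** *There is a species $\sigma$ such that $M$ is the union of the component of $\{c\in\mathcal C:\sigma\notin c\}$ that contains $d$.*

*Proof.* The members of $\mathcal F$ that properly contain $M$ form a chain, and $M_{k-1}$ is one of them. Let $A$ be the smallest, and choose $\sigma\in A\setminus M$. If $f$ overlaps $M$, then by Claim 2 we have $A_f\supseteq A$ and $f\supseteq A_f\setminus M$. Hence $\sigma\in f$.

So no character avoiding $\sigma$ overlaps $M$. If such a character overlaps a subset of $M$, it must itself be a subset of $M$. The component in question therefore has its union inside $M$. It also includes $\mathcal O_k$, whose union is $M$. □

Now consider the following process, which depends only on $\mathcal C$ and $M$. Begin a list with the sets $M\setminus f$, for all $f\in\mathcal C$ that overlap $M$. As long as some unmarked character $e\subsetneq M$ overlaps a listed set $Z$, mark $e$ and add $Z\cup e$ and $Z\setminus e$ to the list.

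**Claim 4.** *The marked characters are exactly the resolved characters that are proper subsets of $M$.*

*Proof.* The initial sets belong to $\mathcal F$ by Claim 2. If $e$ overlaps a set $Z\in\mathcal F$, then $e$ is resolved by Claim 1, and the two added sets are $A_e$ and $B_e$ by Lemma 1. By induction, every listed set is in $\mathcal F$, and every marked character is resolved and has its two clades listed.

Conversely, let $e\subsetneq M$ be resolved. We show that $e$ is marked by induction on the order in which characters were resolved. If $e$ were a seed of $\mathcal R_i$, then $B_e=M_i\setminus e$ would overlap $M$, which is impossible. So $e$ was added because it overlaps a set $Z\in\{A_f,B_f\}$, where $f$ was resolved earlier.

The set $Z$ meets $M$, does not contain $M$ and does not overlap $M$. Hence $\emptyset\ne Z\subsetneq M$. Since $A_f\supseteq Z$ does not overlap $M$, there are two cases.

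*Case 1: $A_f\subseteq M$.* Then $f\subseteq Z$ if $Z=A_f$, and $f\subseteq M\setminus Z$ if $Z=B_f$. Either way $f\subsetneq M$. By induction $f$ is marked, so $Z$ is listed.

*Case 2: $A_f\supsetneq M$.* Then $Z=B_f$, and $f=A_f\setminus Z$ overlaps $M$. So $Z=M\setminus f$ is one of the initial sets.

In both cases $e$ overlaps a listed set, and so it is marked. □

By Claim 4, the unmarked characters properly contained in $M$ are unresolved, and they include all of $\mathcal O_k$. By Claim 1, $\mathcal O_k$ is the component of this family that contains $d$. Thus $(\sigma,d)$ determines $M$, and $(M,d)$ determines $\mathcal O_k$. There are at most $nm$ pairs $(\sigma,d)$. □

**Theorem 4.** *A constrained persistent phylogeny of minimum loss can be found, if one exists, in $O(n^5m^3)$ steps, counting an addition or comparison of weights as one step.*

*Proof.* By the Observation, Corollary 1 and the last assertion of Lemma 5, $\operatorname{opt}(\mathcal C)$ is the sum of $\operatorname{opt}(\mathcal O)$ over the components $\mathcal O$ of $\mathcal C$. Evaluate $(*)$ recursively, storing the value and a best class for each family met. The recursion terminates because classes are nonempty.

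By Lemma 6 there are $O(nm)$ families. Each has $O(n^3)$ seed sets. For one seed set, we can build and check the class, find the remaining components and look up their values in $O(nm^2)$ steps. The stored classes combine into an optimal completion as in Lemma 5, and Theorem 1 converts it into a tree. □

## 4 Prescribed Losses

Suppose that each character $c$ also comes with a set $L(c)\subseteq P(c)\setminus c$ of species in which it must have been lost. A completion must now satisfy $L(c)\subseteq B_c$. In the language of [2], the entry $\{2\}$ is now allowed.

In this section a character may be empty. We then have $A_c=B_c$, and the character is gained and lost on the two halves of a subdivided edge. With this convention the correspondence of Theorem 1 still holds.

An empty character with $L(c)=\{x,y\}$ and $P(c)=S\setminus\{z\}$ asks for a clade that contains $x$ and $y$ but not $z$. We denote it by $xy|z$. Constraints of this kind on their own are tractable [1].

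**Theorem 5.** *The constrained persistent phylogeny problem with prescribed losses is NP-complete.*

*Proof.* A completion can be checked in polynomial time. For hardness, take an instance of 3-SAT with variables $x_1,\dots,x_p$ and $q\geq1$ clauses, each with three literals.

The species are a special species $b$, the $2p$ literals, and four species $y_{j0},y_{j1},y_{j2},y_{j3}$ for each clause $j$. Let $I$ be the set of all the species $y_{jt}$, and let $I_i=I\cup\{x_h,\bar x_h:h>i\}$. There are two kinds of characters.

- For each literal $\ell\in\{x_i,\bar x_i\}$, we take $c_\ell=I_i\cup\{\ell\}$, with $L(c_\ell)=\{b\}$ and $P(c_\ell)=S$.
- For each clause $j$ with literals $\ell_1,\ell_2,\ell_3$, we take
$$y_{j0}\,y_{j1}|\ell_1,\qquad y_{j1}\,y_{j2}|\ell_2,\qquad y_{j2}\,y_{j3}|\ell_3,\qquad y_{j3}\,b\,|y_{j0}.$$

Suppose that a completion exists. The clades $B_{c_\ell}$ all contain $b$, so they form a chain. Let $Z$ be the largest. It contains $b$ and is disjoint from $I$.

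For each variable, the clades $A_{c_{x_i}}$ and $A_{c_{\bar x_i}}$ both contain $I$, so they are nested. If $A_{c_{\bar\ell}}\subseteq A_{c_\ell}$, then $\bar\ell\in A_{c_\ell}\setminus c_\ell\subseteq Z$. Hence each variable has a literal in $Z$. Choose one such literal for each variable and make it false.

Assume that some clause $j$ is false, so that $\ell_1,\ell_2,\ell_3\in Z$. For $t=1,2,3$ there is a clade $K_t$ that contains $y_{j,t-1}$ and $y_{jt}$ but not $\ell_t$. Neither of $K_t$ and $Z$ contains the other, so they are disjoint, and $b\notin K_t$.

Since $K_2$ meets both $K_1$ and $K_3$, laminarity implies that one of the three contains the other two. This clade contains $y_{j0}$ and $y_{j3}$ but not $b$. It therefore overlaps the clade required by $y_{j3}\,b\,|y_{j0}$, a contradiction. So the formula is satisfied.

Conversely, take a satisfying assignment, and let $t_i$ and $f_i$ be the true and false literals of $x_i$. For each clause $j$ choose a true literal $\ell_s$, and put
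$$Y_j=\{y_{jt}:t<s\},\qquad Y'_j=\{y_{jt}:t\ge s\}.$$
Consider the following ordered partition of the species:
$$\{t_1\},\dots,\{t_p\},\ Y_1,Y'_1,\dots,Y_q,Y'_q,\ \{f_p\},\dots,\{f_1\},\ \{b\}.$$
The parts, together with the unions of the suffixes of this list, form a laminar family. We choose all clades from it.

The set $I_i$ is the union of the parts strictly between $\{t_i\}$ and $\{f_i\}$. So each $c_\ell$ is a union of consecutive parts that excludes $\{b\}$. It is thus the difference of two suffixes, the smaller of which contains $b$.

For clause $j$ and $t\ne s$, the character $y_{j,t-1}\,y_{jt}|\ell_t$ is served by $Y_j$ or $Y'_j$. For $t=s$ it is served by the suffix starting at $Y_1$, which contains no true literal. Finally, $y_{j3}\,b\,|y_{j0}$ is served by the suffix starting at $Y'_j$. Hence a completion exists. □

## 5 Discussion

We have shown that persistent phylogenies can be recognized, constructed and optimized in polynomial time, even when losses are barred in specified species. The recognition algorithm rests on two facts. A known clade that overlaps a character determines both the gain and the loss of that character. Once all such implications have been followed, the remaining characters form an independent instance of the same problem. Theorem 5 shows that the result does not extend to data in which losses are both barred and prescribed, unless P = NP.

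We have not tried to optimize the running times. It would be interesting to know whether a good seed can be found without trying every character, and whether recognition is possible in $O(nm)$ time, as it is for perfect phylogenies.

Two structural questions also remain. Our reduction uses barred pairs and prescribed losses together, and we have not determined the complexity when there are only prescribed losses. Second, Theorem 2 shows that every minimal family with no persistent phylogeny is connected and has no consistent single seed. This may be a starting point for a characterization by forbidden submatrices.

## References

[1] A. V. Aho, Y. Sagiv, T. G. Szymanski and J. D. Ullman. Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. *SIAM Journal on Computing* 10, 1981.

[2] C. Benham, S. Kannan, M. Paterson and T. Warnow. Hen's teeth and whale's feet: generalized characters and their compatibility. *Journal of Computational Biology* 2, 1995.

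[3] P. Bonizzoni, C. Braghin, R. Dondi and G. Trucco. The binary perfect phylogeny with persistent characters. *Theoretical Computer Science* 454, 2012.

[4] P. Bonizzoni, A. P. Carrieri, G. Della Vedova and G. Trucco. Explaining evolution via constrained persistent perfect phylogeny. *BMC Genomics* 15 (Suppl. 6), 2014.

[5] P. Bonizzoni, G. Della Vedova, M. Soto Gomez and G. Trucco. On recognizing graphs representing persistent perfect phylogenies. arXiv preprint, 2025.

[6] P. Bonizzoni, G. Della Vedova and G. Trucco. Solving the persistent phylogeny problem in polynomial time. arXiv preprint, 2016.

[7] W. H. E. Day, D. S. Johnson and D. Sankoff. The computational complexity of inferring rooted phylogenies by parsimony. *Mathematical Biosciences* 81, 1986.

[8] M. El-Kebir. SPhyR: tumor phylogeny estimation from single-cell sequencing data under loss and error. *Bioinformatics* 34, 2018.

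[9] D. R. Fulkerson and O. A. Gross. Incidence matrices and interval graphs. *Pacific Journal of Mathematics* 15, 1965.

[10] M. C. Golumbic. *Algorithmic Graph Theory and Perfect Graphs*. Academic Press, 1980.

[11] D. Gusfield. Efficient algorithms for inferring evolutionary trees. *Networks* 21, 1991.

[12] D. Gusfield. Persistent phylogeny: a galled-tree and integer linear programming approach. *Proceedings of ACM-BCB*, 2015.

[13] K. R. Jampani and A. Lubiw. The simultaneous membership problem for chordal, comparability and permutation graphs. arXiv preprint, 2008.

[14] J. Maňuch, M. Patterson and A. Gupta. On the generalised character compatibility problem for non-branching character trees. *Proceedings of COCOON*, 2009.

[15] I. Pe'er, T. Pupko, R. Shamir and R. Sharan. Incomplete directed perfect phylogeny. *SIAM Journal on Computing* 33, 2004.

[16] T. Przytycka, G. Davis, N. Song and D. Durand. Graph theoretical insights into evolution of multidomain proteins. *Journal of Computational Biology* 13, 2006.
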